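\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\mix}{\mathrm{mix}}

\begin{document}
\title[Memory in pairs of quantum Markov semigroups]{Memory in pairs of rapidly mixing quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that two independent copies of a quantum Markov semigroup can take
arbitrarily longer to mix than one copy, even under detailed balance. For
every $T$ there is a trace symmetric semigroup on a matrix algebra which
forgets every initial state in a time of order one, while two non-interacting
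copies of it store any prescribed number of qubits, with arbitrarily small
error, until time $T$. In particular, the mixing time in trace norm gives no
dimension-free bound on the mixing time in diamond norm. Uniform ergodicity of
semigroups on a $\sigma$-finite von Neumann algebra is shown to pass to tensor
squares if and only if the algebra has a nonzero type I summand. The
construction uses Dehn filling of hyperbolic groups and Wise's malnormal
special quotient theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the convergence of a quantum Markov semigroup to its steady state
when the system is one half of a correlated pair. The speed of convergence is
usually expressed by the mixing time, after which every initial state is close
to the steady state in trace norm; see for example \cite{KT}. For a classical
Markov process, two independent copies mix in the same time as one, up to a
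universal constant, however they are correlated at the start. Quantum copies
can start in an entangled state, and the available comparison loses a factor
that grows with the dimension; see \cite{KRW} for tensor powers of semigroups.
Difficulties of this kind have led to completely bounded versions of the
mixing time and of the related functional inequalities \cite{BK, GJLL}. The
question is whether the loss is real.

This is a question about couplings. In the theory of balance of Duvenhage and
Snyman \cite{DS}, a coupling of two systems is represented by a unital
completely positive (u.c.p.) map, and convergence to the steady state is
transferred from one system to the other along this map. The dynamical role of
entanglement in a coupling is left there for further work. Diagonal couplings
were used to bound mixing times in \cite{KS}.

We show that the loss is real and unbounded, even for semigroups with detailed
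balance. A system can forget every initial state in a time of order one, while
its diagonal coupling remains almost singular to the product state for as long
as we like. Two copies of the system, evolving without any interaction, then
even form an almost perfect quantum memory (Theorem \ref{main}). In infinite
dimensions the separation becomes a qualitative one, and we determine exactly
the von Neumann algebras on which it occurs (Theorem \ref{dichotomy}).

The closest earlier results concern a single application of a channel. It was
shown in \cite{HLSW} that a channel can randomize every state without
destroying correlations with a reference system. Entangled inputs to a pair of
channels give the superactivation effects of \cite{SY, CS}, and the failure of
additivity in \cite{Has}. Following the use of free groups in \cite{CY},
arbitrarily large violations of additivity were recently obtained in finite
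dimensions \cite{Wang, SG}. Also see \cite{Cao} for strong data processing
inequalities. To separate mixing times, however, the effect has to survive
arbitrarily many iterations of a channel, each of which erases every state of
a single copy. We are not aware of an earlier result of this kind.

The definitions and the main theorem are given in Section \ref{secDef}. The
channel behind the theorem is built from conditional expectations onto
subgroups $H_{0},\dots,H_{j-1}$ of a finite group. Any $K$ of these subgroups
have a large intersection, and this is where information survives for $K$
steps. At the same time the subgroups have to be so close to free that a
single copy reveals almost nothing about most of them.

In Section \ref{secLeak} we measure the latter property by a number, the
leakage, and show how it behaves under quotients. Small leakage is easy to
obtain in a free product. The difficulty is to make the group finite. This is
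done in Section \ref{secFill} by the induction on height due to Agol, Groves
and Manning \cite{AGM09, Ago}, together with Wise's malnormal special quotient
theorem \cite{Wise}. These are used as cited results. What we add is control
of the leakage at each step.

The main theorem is proved in Section \ref{secProof}, and general von Neumann
algebras are treated in Section \ref{secGen}. The last section lists some
questions that remain open.

\section{Uniform ergodicity and couplings}\label{secDef}

Here we fix the terminology, state the main theorem and derive its first
consequences. We work in the Heisenberg picture. The normalized trace on
$M_{d}=M_{d}(\mathbb{C})$ is denoted by $\tau$, and a state $\mu$ is
identified with the map $a\mapsto\mu(a)1$. The completely bounded norm
$\|\cdot\|_{\cb}$ of a map is the diamond norm of the corresponding map on
states.

\begin{definition}
A \emph{system} $\mathbf{A}=(A,\alpha,\mu)$ is a semigroup
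$(\alpha_{t})_{t\geq0}$ of normal u.c.p. maps on a von Neumann algebra $A$,
together with an invariant faithful normal state $\mu$. It is
\emph{symmetric} if
\[
\mu(\alpha_{t}(a)b)=\mu(a\alpha_{t}(b))
\]
for all $a,b\in A$ and $t\geq0$. Its \emph{tensor square} is the system
$\mathbf{A}\otimes\mathbf{A}=(A\bar{\otimes}A,\alpha\otimes\alpha,\mu\otimes\mu)$.
\end{definition}

\begin{definition}
The system $\mathbf{A}$ is \emph{uniformly ergodic} if
$\|\alpha_{t}-\mu\|\rightarrow0$ as $t\rightarrow\infty$, and
\emph{completely uniformly ergodic} if $\|\alpha_{t}-\mu\|_{\cb}\rightarrow0$.
Its \emph{mixing time} is
\[
t_{\mix}(\mathbf{A}):=\inf\{t:\|\varphi\circ\alpha_{t}-\mu\|\leq\tfrac{1}{2}
\text{ for all normal states }\varphi\}.
\]
\end{definition}

Writing $\alpha_{t}\otimes\alpha_{t}-\mu\otimes\mu=(\alpha_{t}-\mu)\otimes
\alpha_{t}+\mu\otimes(\alpha_{t}-\mu)$, we see that
\begin{equation}
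\|\alpha_{t}\otimes\alpha_{t}-\mu\otimes\mu\|\leq2\|\alpha_{t}-\mu\|_{\cb}.
\label{square}
\end{equation}
If $A$ is abelian, the right hand side is $2\|\alpha_{t}-\mu\|$. For a bounded
linear map $u$ we have $\|\id_{M_{r}}\otimes u\|\leq r\|u\|$, and
$\|u\|_{\cb}\leq r\|u\|$ if $u$ has values in $M_{r}$; see \cite{Pau}. So on
$M_{d}$ we have $\|\alpha_{kt}-\mu\|_{\cb}\leq d\|\alpha_{t}-\mu\|^{k}$, and
the ratio $t_{\mix}(\mathbf{A}\otimes\mathbf{A})/t_{\mix}(\mathbf{A})$ is at
most of order $\log d$.

Our semigroups have the form $\alpha_{t}=e^{t(\Phi-\id)}$, with $\Phi$ a
u.c.p. map preserving $\mu$. Since $\Phi^{k}-\mu=(\Phi-\mu)^{k}$ for $k\geq1$,
the exponential series shows that $\|\Phi-\mu\|\leq\varepsilon$ implies
\begin{equation}
\|\alpha_{t}-\mu\|\leq e^{-t}(1+e^{\varepsilon t})\leq2e^{-(1-\varepsilon)t}.
\label{decay}
\end{equation}

A \emph{coupling} of $\tau$ with itself is a state $\omega$ on $M_{d}\otimes
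M_{d}$ with both marginals equal to $\tau$. The \emph{diagonal coupling} is
the maximally entangled state $\delta_{\tau}(a\otimes b)=\tau(ab^{T})$. Every
coupling has the form
\[
\omega=\delta_{\tau}\circ(E_{\omega}\otimes\id)
\]
for a unique trace preserving u.c.p. map $E_{\omega}$, and a system is in
balance with itself with respect to $\omega$ exactly when $E_{\omega}$
commutes with the dynamics \cite[Proposition 3.4 and Theorem 4.1]{DS}.

We can now state the main result.

\begin{theorem}
\label{main}Let $0<\varepsilon<1$, $T>0$ and $m\in\mathbb{N}$. There exist
$d\in\mathbb{N}$ and u.c.p. maps
\[
\Phi:M_{d}\rightarrow M_{d},\qquad\mathcal{E}:M_{d}\otimes M_{d}\rightarrow
M_{m},\qquad\mathcal{D}:M_{m}\rightarrow M_{d}\otimes M_{d}
\]
such that $\alpha_{t}=e^{t(\Phi-\id)}$ defines a symmetric system
$\mathbf{A}=(M_{d},\alpha,\tau)$ which commutes with transposition, and such
that the following hold:

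(a) $\|\Phi-\tau\|\leq\varepsilon$, and hence $\|\alpha_{t}-\tau\|\leq
2e^{-(1-\varepsilon)t}$ for all $t\geq0$.

(b) $\|\mathcal{E}\circ(\alpha_{t}\otimes\alpha_{t})\circ\mathcal{D}
-\id\|_{\cb}\leq\varepsilon$ for all $0\leq t\leq T$.

(c) $\mathcal{E}(a\otimes1)=\mathcal{E}(1\otimes a)=\tau(a)1$ for all $a\in
M_{d}$.
\end{theorem}

On states, $\mathcal{E}$ encodes a state $\varphi$ of $M_{m}$ as the coupling
$\varphi\circ\mathcal{E}$. The two copies are then left alone, and
$\mathcal{D}$ recovers $\varphi$ at any time up to $T$. Being symmetric and
commuting with transposition, $\mathbf{A}$ is KMS-symmetric and satisfies
standard quantum detailed balance with respect to transposition, as defined in
\cite[Sections 4 and 6]{DS}.

\begin{corollary}
\label{cor}Take $\varepsilon\leq1/4$ and $m\geq3$ in Theorem \ref{main}. Then
\[
t_{\mix}(\mathbf{A})\leq2\qquad\text{and}\qquad t_{\mix}(\mathbf{A}
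\otimes\mathbf{A})\geq T.
\]
Moreover, for $0\leq t\leq T$, each of
\[
\|\alpha_{t}\otimes\alpha_{t}-\tau\otimes\tau\|,\qquad\|\delta_{\tau}
\circ(\alpha_{t}\otimes\id)-\tau\otimes\tau\|,\qquad\|\alpha_{t}-\tau\|_{\cb}
\]
is at least $2(1-\varepsilon-1/m)$.
\end{corollary}

\begin{proof}
The bound on $t_{\mix}(\mathbf{A})$ follows from (a). Among the $m$ diagonal
rank one projections in $M_{m}$ there is one, say $p$, with $(\tau\otimes
\tau)(\mathcal{D}(p))\leq1/m$. Let $\varphi$ be the state with $\varphi(p)=1$,
and set $\omega:=\varphi\circ\mathcal{E}$. Evaluating on the contraction
$2\mathcal{D}(p)-1$ and using (b), we obtain
\[
\|\omega\circ(\alpha_{t}\otimes\alpha_{t})-\tau\otimes\tau\|\geq
2(1-\varepsilon-1/m)>\tfrac{1}{2}
\]
for $t\leq T$. This gives the two claims about the tensor square.

By (c), $\omega$ is a coupling. Symmetry and commutation with transposition
give $\delta_{\tau}\circ(\id\otimes\alpha_{t})=\delta_{\tau}\circ(\alpha
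_{t}\otimes\id)$, so
\[
\omega\circ(\alpha_{t}\otimes\alpha_{t})-\tau\otimes\tau=(\delta_{\tau}
\circ(\alpha_{t}\otimes\id)-\tau\otimes\tau)\circ((E_{\omega}\circ\alpha
_{t})\otimes\id).
\]
The last map is a contraction, which proves the bound on the second norm. That
norm is at most $\|\alpha_{t}-\tau\|_{\cb}$.
\end{proof}

Note that $\mathbf{A}$ is in balance with itself with respect to the coupling
$\delta_{\tau}\circ(\alpha_{t}\otimes\id)$, whose associated map is
$\alpha_{t}$. So this map can be arbitrarily close in norm to that of the
product state, while the coupling is almost singular to the product state.

\section{The leakage of a family of subgroups}\label{secLeak}

This section contains the analytic part of the construction. We define the
leakage and show that it cannot increase by much in quotients that have a
uniform ping-pong property.

For a countable group $G$, let $L(G)$ be the von Neumann algebra generated by
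the left regular representation $\lambda$ on $\ell^{2}(G)$. Its trace is also
denoted by $\tau$, and $\hat{x}(g):=\tau(\lambda(g)^{\ast}x)$ are the Fourier
coefficients of $x\in L(G)$. We write $x^{\circ}:=x-\tau(x)1$. Fix integers
$j>K\geq1$, and subgroups $H_{l}$ of $G$ indexed by $l\in\mathbb{Z}_{j}$. Any
quotient of $G$ is equipped with the images of these subgroups.

\begin{definition}
A self-adjoint $b\in L(G)$ is a \emph{majorant} if
\[
\frac{1}{j}\sum_{l}x_{l}^{\circ}\leq b
\]
for all self-adjoint contractions $x_{l}\in L(H_{l})$. The \emph{leakage}
$I(G)$ is the infimum of $\tau(b)$ over all majorants $b$.
\end{definition}

Majorants are positive, as one sees by taking $x_{l}=0$. Small leakage means
that every state supported in a certain projection of almost full trace is
close to $\tau$ on most of the algebras $L(H_{l})$.

\begin{definition}
Subsets $Y_{l}\subset G$, $l\in\mathbb{Z}_{j}$, form a \emph{$K$-cover} if
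each $g\in G$ lies in all but at most $K$ of them.
\end{definition}

The following is the usual ping-pong estimate.

\begin{proposition}
\label{pingpong}Let $(Y_{l})$ be a $K$-cover, and let $q_{l}$ be the
projection onto $\ell^{2}(Y_{l})$. For operators $z_{l}$ on $\ell^{2}(G)$ of
norm at most $c$,
\[
\Big\|\frac{1}{j}\sum_{l}(z_{l}-q_{l}z_{l}q_{l})\Big\|\leq2c\sqrt{K/j}.
\]
\end{proposition}

\begin{proof}
We have $z_{l}-q_{l}z_{l}q_{l}=(1-q_{l})z_{l}+q_{l}z_{l}(1-q_{l})$ and
$\sum_{l}(1-q_{l})\leq K$. Apply the inequality $\|\sum u_{l}v_{l}\|^{2}
\leq\|\sum u_{l}u_{l}^{\ast}\|\,\|\sum v_{l}^{\ast}v_{l}\|$ to each of the two
sums.
\end{proof}

The matrix entry of $z\in L(G)$ at $(g^{\prime},g)$ is $\hat{z}(g^{\prime
}g^{-1})$. Therefore
\begin{equation}
\|q_{l}zq_{l}\|\leq\sum_{\gamma\in Y_{l}Y_{l}^{-1}\cap H_{l}}|\hat{z}(\gamma)|
\label{short}
\end{equation}
for $z\in L(H_{l})$. This allows us to reduce estimates over all of $L(H_{l})$
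to estimates over finitely many elements.

\begin{proposition}
\label{semi}Let $\phi_{n}:G\rightarrow G_{n}$ be surjective homomorphisms such
that each $g\neq1$ lies in only finitely many of their kernels. Assume that
there is a finite set $D\subset G$, and for all large $n$ a $K$-cover
$(Y_{l}^{n})$ of $G_{n}$, such that
\begin{equation}
Y_{l}^{n}(Y_{l}^{n})^{-1}\cap\phi_{n}(H_{l})\subset\phi_{n}(D\cap H_{l})
\label{uniform}
\end{equation}
for all $l$. Then
\[
\limsup_{n\rightarrow\infty}I(G_{n})\leq I(G)+8\sqrt{K/j}.
\]
\end{proposition}

\begin{proof}
For $y$ in the group ring $\mathbb{C}G$, denote its image in $\mathbb{C}G_{n}$
by $y^{(n)}$. The norms of the $y^{(n)}$ are bounded, and every moment of
$y^{(n)}$ eventually equals that of $y$. Hence
\begin{equation}
\tau(f(y^{(n)}))\rightarrow\tau(f(y)) \label{dist}
\end{equation}
for self-adjoint $y$ and continuous $f$.

Fix $\eta>0$ and set $D_{l}:=D\cap H_{l}$. By Kaplansky's density theorem and
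compactness in $\mathbb{C}^{D_{l}}$, there is a finite set $\mathcal{F}
_{l}\subset\mathbb{C}H_{l}$ of self-adjoint contractions of $L(H_{l})$ with
the following property: the Fourier coefficients on $D_{l}$ of any
self-adjoint contraction in $L(H_{l})$ are within $\eta$ of those of some
$y\in\mathcal{F}_{l}$.

We claim that for large $n$, and every self-adjoint contraction $x\in
L(\phi_{n}(H_{l}))$, there is a $y\in\mathcal{F}_{l}$ with
\begin{equation}
|\hat{x}(\phi_{n}(g))-\hat{y}(g)|\leq2\eta\text{ \ for all }g\in D_{l}.
\label{net}
\end{equation}
Otherwise there are counterexamples $x_{n}$ along a subsequence, and we may
assume that $c(g):=\lim_{n}\hat{x}_{n}(\phi_{n}(g))$ exists for all $g\in
H_{l}$. Since $\phi_{n}$ is eventually injective on any finite set, each
finite principal submatrix of $(c(g^{\prime}g^{-1}))_{g^{\prime},g\in H_{l}}$
is a limit of compressions of the $x_{n}$. So $c$ gives the Fourier
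coefficients of a self-adjoint contraction in $L(H_{l})$. This contradicts the
choice of $\mathcal{F}_{l}$ and proves the claim.

For $y\in\mathcal{F}_{l}$ the element $y^{(n)}$ need not be a contraction. We
therefore set $\tilde{y}^{(n)}:=f(y^{(n)})$, where $f(s)=\max(-1,\min(s,1))$.
This is a self-adjoint contraction in $L(\phi_{n}(H_{l}))$, and Eq.
(\ref{dist}) gives $\|\tilde{y}^{(n)}-y^{(n)}\|_{2}\rightarrow0$. For
$\mathbf{y}=(y_{l})$ in the finite set $\mathcal{F}:=\prod_{l}\mathcal{F}_{l}$,
write
\[
a_{\mathbf{y}}:=\frac{1}{j}\sum_{l}y_{l}^{\circ}\qquad\text{and}\qquad
\tilde{a}_{\mathbf{y}}^{(n)}:=\frac{1}{j}\sum_{l}(\tilde{y}_{l}^{(n)})^{\circ}.
\]
Then $\|\tilde{a}_{\mathbf{y}}^{(n)}-a_{\mathbf{y}}^{(n)}\|_{2}\rightarrow0$.

Let $n$ be large, and let $x_{l}\in L(\phi_{n}(H_{l}))$ be any self-adjoint
contractions. Choose $y_{l}$ as in Eq. (\ref{net}). The element $z_{l}
:=x_{l}^{\circ}-(\tilde{y}_{l}^{(n)})^{\circ}$ has norm at most $4$, and its
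Fourier coefficients on $\phi_{n}(D_{l})$ have modulus at most $3\eta$. By
Proposition \ref{pingpong} and Eqs. (\ref{short}) and (\ref{uniform}),
\begin{equation}
\frac{1}{j}\sum_{l}x_{l}^{\circ}\leq\tilde{a}_{\mathbf{y}}^{(n)}
+8\sqrt{K/j}+3\eta|D|. \label{reduce}
\end{equation}

It remains to dominate the finitely many elements $\tilde{a}_{\mathbf{y}}
^{(n)}$. Take a majorant $b\in L(G)$ with $\tau(b)\leq I(G)+\eta$, and a
self-adjoint $w\in\mathbb{C}G$ with $\|b-w\|_{1}\leq\eta/|\mathcal{F}|$. For
self-adjoint $u$ we have $\tau(u_{+})=\max_{0\leq e\leq1}\tau(ue)$, so this
quantity is increasing in $u$ and $1$-Lipschitz for $\|\cdot\|_{1}$. From
$a_{\mathbf{y}}\leq b$ we get $\tau((a_{\mathbf{y}}-w)_{+})\leq\eta
/|\mathcal{F}|$. The element
\[
b_{n}:=w^{(n)}+\sum_{\mathbf{y}\in\mathcal{F}}(\tilde{a}_{\mathbf{y}}
^{(n)}-w^{(n)})_{+}
\]
dominates every $\tilde{a}_{\mathbf{y}}^{(n)}$, and by Eq. (\ref{dist}),
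\[
\lim_{n}\tau(b_{n})=\tau(w)+\sum_{\mathbf{y}\in\mathcal{F}}\tau((a_{\mathbf{y}
}-w)_{+})\leq I(G)+3\eta.
\]
By Eq. (\ref{reduce}), $b_{n}+8\sqrt{K/j}+3\eta|D|$ is a majorant in
$L(G_{n})$. Since $\eta$ was arbitrary, the result follows.
\end{proof}

\section{Finite groups with small leakage}\label{secFill}

The goal of this section is the following theorem. Let $\mathcal{U}$ be the
set of $K$-element subsets of $\mathbb{Z}_{j}$.

\begin{theorem}
\label{group}For every finite group $Q$ there is a finite group $\Gamma$,
generated by copies $Q_{U}$ of $Q$ indexed by $U\in\mathcal{U}$, with the
following properties:

(a) There is a homomorphism $\kappa:\Gamma\rightarrow Q$ which restricts to
the given identification on every $Q_{U}$.

(b) For each $U$ there is a homomorphism $\kappa_{U}:\Gamma\rightarrow Q_{U}$
which is the identity on $Q_{U}$ and trivial on the other copies.

(c) For the subgroups $H_{l}:=\langle Q_{U}:l\in U\rangle$ we have
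\[
I(\Gamma)\leq22K\sqrt{K/j}.
\]
\end{theorem}

It is important that the bound in (c) does not depend on $Q$.

\subsection{Dehn filling}

We first collect the known results that are needed. Dehn filling of groups
originates in \cite{GM08, Osin}. We follow \cite[Appendix]{Ago} and \cite{GM},
which allow torsion, and quote theorem numbers from their arXiv versions.

Let $H$ be a quasiconvex subgroup of a hyperbolic group $G$. The \emph{height}
of $H$ is the largest number of distinct cosets $g_{i}H$ for which
$\bigcap_{i}g_{i}Hg_{i}^{-1}$ is infinite. It is zero exactly when $H$ is
finite. An infinite $H$ induces a peripheral structure $\mathcal{P}$ on $G$;
see \cite[Section 3]{AGM09} and \cite[Appendix]{Ago}. This is a finite almost
malnormal family of infinite quasiconvex subgroups, relative to which $G$ is
hyperbolic and $H$ is fully relatively quasiconvex.

Let $X$ be the cusped space of $(G,\mathcal{P})$. It is a locally finite graph,
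obtained from a Cayley graph of $G$ by attaching a horoball with stabilizer
$gPg^{-1}$ to each coset $gP$, $P\in\mathcal{P}$. The group $G$ acts freely on
the vertices. Let $o$ be the vertex of the identity. The \emph{depth} of a
vertex is its distance to $Go$. A path through vertices of positive depth
stays in one horoball.

Let $Z$ consist of $Ho$ and the vertices of all horoballs whose stabilizer has
infinite intersection with $H$. By full relative quasiconvexity, these
horoballs form finitely many $H$-orbits, $H$ contains a finite index subgroup
of the stabilizer of each of them, and geodesics between points of $Ho$ stay
uniformly close to $Z$. In particular, the vertices of $Z$ up to any given
depth form finitely many $H$-orbits.

A \emph{filling} is a quotient map $\phi:G\rightarrow\bar{G}$ whose kernel is
normally generated by subgroups $N_{P}\triangleleft P$, $P\in\mathcal{P}$. We
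only use $N_{P}$ of finite index in $P$. It is an \emph{$H$-filling} if
$gN_{P}g^{-1}\subset H$ whenever $H\cap gPg^{-1}$ is infinite. By the previous
paragraph, this holds as soon as each $N_{P}$ lies in a suitable finite index
subgroup of $P$. A statement holds for \emph{all sufficiently long}
$H$-fillings if it holds whenever the $N_{P}$ avoid a certain finite subset of
$G\setminus\{1\}$. We write $\bar{X}:=\ker\phi\backslash X$, and indicate
images in $\bar{X}$ by a bar. The quotient map preserves depth.

\begin{theorem}
\label{known}There are constants $\delta$ and $c_{0}$ such that, given $R>0$
and a finite set $B\subset G\setminus H$, all sufficiently long $H$-fillings
have the following properties:

(a) The ball of radius $R$ about $o$ maps isometrically onto the ball of
radius $R$ about $\bar{o}$.

(b) Geodesic triangles in $\bar{X}$ are $\delta$-thin.

(c) Geodesics in $\bar{X}$ between points of $\phi(H)\bar{o}$ lie within
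$c_{0}$ of $\bar{Z}$.

(d) $\phi(B)\cap\phi(H)=\emptyset$.

(e) $\bar{G}$ is hyperbolic, and $\phi(H)$ is quasiconvex with height strictly
less than that of $H$.

Furthermore, if $G$ is virtually compact special, then there are finite index
subgroups $\dot{P}\subset P$ such that $\bar{G}$ is virtually compact special
whenever $N_{P}\subset\dot{P}$ for all $P$.
\end{theorem}

\begin{proof}
Parts (a), (b) and (d) are \cite[Theorem 2.1, Propositions 2.2 and 4.7]{GM};
the results in Section 4 of that paper apply to long $H$-fillings by its Lemma
3.7. By \cite[Corollary 4.3 and Lemma 4.4]{GM}, a geodesic as in (c) lies
uniformly close to the image of a geodesic of $X$ between points of $Ho$. This
gives (c); also see \cite[Proposition 4.5]{GM}. Part (e) is \cite[Theorem
A.16]{Ago}. The last statement is Wise's malnormal special quotient theorem
\cite[Chapter 12]{Wise}, for which also see \cite{AGM16}.
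\end{proof}

The only other facts we need about virtually compact special groups are that
they include the finitely generated virtually free groups, and that they are
residually finite \cite{HW}.

\subsection{Ping-pong in a filling}

We now verify the hypothesis of Proposition \ref{semi} for fillings. The point
is that $D$ can be chosen independently of the filling.

\begin{proposition}
\label{cover}Let $H$ be an infinite quasiconvex subgroup of a hyperbolic group
$G$, and let $H_{l}=\sigma_{l}H\sigma_{l}^{-1}$, $l\in\mathbb{Z}_{j}$, be
conjugates of $H$, any $K+1$ of which have finite intersection. Then there is
a finite set $D\subset G$ such that, for all sufficiently long $H$-fillings
$\phi$, the group $\bar{G}$ has a $K$-cover $(Y_{l})$ with
\[
Y_{l}Y_{l}^{-1}\cap\phi(H_{l})\subset\phi(D\cap H_{l}).
\]
\end{proposition}

\begin{proof}
Set $Z_{l}:=\sigma_{l}Z$, which is $H_{l}$-invariant, and let $r$ be an
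integer with
\[
r\geq c_{0}+3\delta+\max_{l}d(o,\sigma_{l}o).
\]
By Theorem \ref{known}(b) and (c), a geodesic from $\bar{o}$ to a point of
$\phi(H_{l})\bar{o}$ lies within $r-\delta$ of $\bar{Z}_{l}$.

For $L\subset\mathbb{Z}_{j}$ with $|L|=K+1$, let $V_{L}$ be the set of
vertices of $X$ within $r$ of $Z_{l}$ for every $l\in L$. We show that $V_{L}$
is finite. If $x\in V_{L}$ had depth greater than $r$, then each of these
$Z_{l}$ would contain the horoball of $x$. Then $\bigcap_{l\in L}H_{l}$ would
contain a finite index subgroup of an infinite group, contrary to assumption.
So every $x\in V_{L}$ is within $r$ of a vertex of $Z_{l}$ of depth at most
$2r$. It follows that $V_{L}$ meets only finitely many $H_{l}$-orbits, for each
$l\in L$. If $V_{L}$ were infinite, it would have an infinite subset lying in
a single $H_{l}$-orbit for every $l\in L$. Since $G$ acts freely, this would
again make $\bigcap_{l\in L}H_{l}$ infinite.

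Choose an integer $C$ larger than $d(o,x)$ for all $x$ in all the sets
$V_{L}$. For each $l$, choose representatives of the finitely many $H_{l}
$-orbits of vertices of $Z_{l}$ of depth at most $C+r$. Let $R_{0}$ bound the
distances of these representatives to $o$, and set
\[
R:=2C+r+R_{0}\qquad\text{and}\qquad D:=\{g\in G:d(o,go)\leq R\}.
\]
None of these choices involves a filling. We now take the filling so long that
Theorem \ref{known}(a) holds with radius $R+R_{0}$, and that $\phi(g)\notin
\phi(H_{l})$ for all $l$ and all $g\in D\setminus H_{l}$. The latter is
possible by Theorem \ref{known}(d). Lifting a geodesic to $X$ then shows that
\begin{equation}
\gamma\in\phi(H_{l})\text{ \ and \ }d(\bar{o},\gamma\bar{o})\leq R\text{
\ imply \ }\gamma\in\phi(D\cap H_{l}). \label{lift}
\end{equation}

In terms of the Gromov product $(x|y):=\frac{1}{2}(d(\bar{o},x)+d(\bar
{o},y)-d(x,y))$ on $\bar{X}$, define
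\[
Y_{l}:=\{g\in\bar{G}:(\gamma\bar{o}|g\bar{o})\leq C\text{ for all }\gamma
\in\phi(H_{l})\}.
\]
If $\gamma\in\phi(H_{l})$ and both $g$ and $\gamma g$ lie in $Y_{l}$, then
\[
d(\bar{o},\gamma\bar{o})=(\gamma\bar{o}|\gamma g\bar{o})+(\gamma^{-1}\bar
{o}|g\bar{o})\leq2C.
\]
By Eq. (\ref{lift}) this gives the required inclusion.

Finally, suppose that $g\in\bar{G}$ lies outside $Y_{l}$ for all $l\in L$,
where $|L|=K+1$. Let $\bar{x}$ be the vertex at distance $C$ from $\bar{o}$ on
a geodesic to $g\bar{o}$, and let $x$ be its lift with $d(o,x)=C$. For $l\in
L$, thinness of triangles puts $\bar{x}$ within $\delta$ of a geodesic from
$\bar{o}$ to a point of $\phi(H_{l})\bar{o}$. So $\bar{x}$ is within $r$ of a
vertex of $\bar{Z}_{l}$, of depth at most $C+r$. We can write this vertex as
$\gamma\bar{z}$, with $\gamma\in\phi(H_{l})$ and $z$ one of the chosen
representatives. Then $d(\bar{o},\gamma\bar{o})\leq C+r+R_{0}\leq R$, so
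$\gamma=\phi(h)$ with $h\in D\cap H_{l}$ by Eq. (\ref{lift}). Both $x$ and
$hz\in Z_{l}$ lie in the ball of radius $R+R_{0}$ about $o$, and therefore
$d(x,hz)\leq r$. Thus $x\in V_{L}$, contradicting the choice of $C$. Hence
$(Y_{l})$ is a $K$-cover.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{group}]
Let $F$ be the free product of the groups $Q_{U}$, $U\in\mathcal{U}$. The
group $\mathbb{Z}_{j}$ acts on $\mathcal{U}$ by translation, and hence on $F$
by permuting the factors. Set $G_{0}:=F\rtimes\mathbb{Z}_{j}$, with $\sigma$
the generator of $\mathbb{Z}_{j}$. With $H_{l}:=\langle Q_{U}:l\in U\rangle$
and $H:=H_{0}$, we have $H_{l}=\sigma^{l}H\sigma^{-l}$. The group $G_{0}$ is
finitely generated and virtually free, so it is hyperbolic and virtually
compact special, and $H$ is quasiconvex.

The height of $H$ is at most $K$. Indeed, the cosets of $H$ in $G_{0}$
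correspond to pairs $(l,fH_{l})$ with $f\in F$, the associated conjugate being
$fH_{l}f^{-1}$. Consider the Bass--Serre tree of $F$, with an edge joining $f$
to $fQ_{U}$ for all $f$ and $U$. The conjugate $fH_{l}f^{-1}$ preserves the
subtree formed by the edges $(f^{\prime},f^{\prime}Q_{U})$ with $f^{\prime}\in
fH_{l}$ and $l\in U$. Each edge lies in exactly $K$ of these subtrees. An
infinite intersection of conjugates contains an element of infinite order,
whose axis lies in all the corresponding subtrees. So at most $K$ cosets are
involved.

Let $Y_{l}$ be the set of $f\sigma^{k}\in G_{0}$ for which the reduced word of
$f$ does not begin with a letter from a $Q_{U}$ with $l\in U$. These sets form
a $K$-cover, and $Y_{l}Y_{l}^{-1}\cap H_{l}=\{1\}$. Proposition \ref{pingpong}
and Eq. (\ref{short}) therefore give
\[
I(G_{0})\leq4\sqrt{K/j}.
\]

To keep track of (a) and (b), consider the homomorphism to a finite group
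\[
\rho:G_{0}\rightarrow\Big(Q\times\prod_{U\in\mathcal{U}}Q_{U}\Big)\rtimes
\mathbb{Z}_{j}
\]
which is the identity on $\mathbb{Z}_{j}$, and sends an element of $Q_{U}$ to
its copies in the factors $Q$ and $Q_{U}$. Call a quotient $G$ of $G_{0}$
\emph{admissible} if $\rho$ factors through it, if it is hyperbolic and
virtually compact special, and if the image of $H$ is quasiconvex of height at
most $K$. We keep the names $H$, $H_{l}$, $\sigma$ and $\rho$ in such a
quotient. The $\mathbb{Z}_{j}$-component of $\rho$ shows that the cosets
$\sigma^{l}H$ are distinct, so any $K+1$ of the $H_{l}$ have finite
intersection. Since $G$ is residually finite, it has a decreasing sequence of
finite index normal subgroups $L_{n}\subset\ker\rho$ with trivial
intersection.

Suppose that $G$ is admissible and $H$ is infinite. For each $P\in\mathcal{P}$
choose a finite index normal subgroup $P^{\prime}\triangleleft P$ contained in
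$\dot{P}$, and so small that the subgroups $N_{P}:=P^{\prime}\cap L_{n}$
define $H$-fillings $\phi_{n}$. Then $\ker\phi_{n}\subset L_{n}$, and the
fillings are as long as we like for large $n$. By Theorem \ref{known} they are
then admissible, and $H$ has strictly smaller height in them. By Propositions
\ref{cover} and \ref{semi}, we can choose $n$ such that, in addition, the
leakage increases by at most $9\sqrt{K/j}$.

Starting from $G_{0}$, after at most $K$ such steps we reach an admissible $G$
in which the $H_{l}$ are finite. Now apply Proposition \ref{semi} to the
finite quotients $G/L_{n}$, with $Y_{l}^{n}=G/L_{n}$ and $D=\bigcup_{l}H_{l}$.
This gives a finite quotient $\Gamma^{\prime}$ of $G_{0}$, through which
$\rho$ factors, such that
\[
I(\Gamma^{\prime})\leq(4+9K+9)\sqrt{K/j}\leq22K\sqrt{K/j}.
\]
Let $\Gamma\subset\Gamma^{\prime}$ be the image of $F$. The components of
$\rho$ show that the $Q_{U}$ embed in $\Gamma$, and they give (a) and (b). The
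conditional expectation onto $L(\Gamma)$ maps majorants to majorants and
preserves the trace, which proves (c).
\end{proof}

\section{The semigroups}\label{secProof}

We now prove Theorem \ref{main}. Given $\varepsilon$, $T$ and $m$, choose the
parameters in the following order. First take an integer $K\geq12T/\varepsilon
$. Next take $s>0$ with $4s\leq\varepsilon$ and $12K\sqrt{s}\leq\varepsilon
/3$. Then take $j>K$ with $22K\sqrt{K/j}<s^{2}$, and set $N:=|\mathcal{U}|$.
Lastly, take a finite group $Q$ with an irreducible unitary representation
$\pi_{Q}$ on $\mathbb{C}^{m}$, so large that $\eta:=m^{2}/|Q|$ satisfies
$4N\sqrt{\eta}\leq\varepsilon/3$. For example, $Q$ can be the product of the
symmetric group $S_{m+1}$ with a large cyclic group.

Let $\Gamma$ be given by Theorem \ref{group}. Until the last step we work in
the finite dimensional algebra $L(\Gamma)$. For $S\subset\mathbb{Z}_{j}$, let
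$E_{S}$ be the trace preserving conditional expectation onto $L(\bigcap_{l\in
S}H_{l})$, with $E_{\emptyset}=\id$. It fixes $\lambda(g)$ if $g$ lies in this
subgroup, and annihilates it otherwise. So $E_{S}\circ E_{S^{\prime}}=E_{S\cup
S^{\prime}}$. Set
\[
\Pi:=\frac{1}{j}\sum_{l}E_{\{l\}}.
\]

\subsection{The memory}

The representation $\pi_{Q}\circ\kappa$ extends to a $\ast$-homomorphism
$\pi:L(\Gamma)\rightarrow M_{m}$. We first show that information stored in
this representation survives $K$ of the conditional expectations, and can be
recovered without knowing which ones were applied.

\begin{proposition}
\label{decode}There is a u.c.p. map $\mathcal{D}_{0}:M_{m}\rightarrow
L(\Gamma)$ such that
\[
\|\pi\circ E_{S}\circ\mathcal{D}_{0}-\id\|_{\cb}\leq4N\sqrt{\eta}
\]
whenever $|S|\leq K$.
\end{proposition}

\begin{proof}
Enumerate $\mathcal{U}$ as $U_{1},\dots,U_{N}$. Let $\theta_{i}:M_{m}
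\rightarrow L(Q_{U_{i}})$ be the $\ast$-isomorphism onto the direct summand
belonging to $\pi_{Q}$. Then $\pi\circ\theta_{i}=\id$, and the projection
$e_{i}:=\theta_{i}(1)$ has trace $\eta$. If $S\subset U_{i}$, then $E_{S}
\circ\theta_{i}=\theta_{i}$. If there is an $l\in S\setminus U_{i}$, then
$\kappa_{U_{i}}$ is trivial on $H_{l}$, so $H_{l}\cap Q_{U_{i}}=\{1\}$ and
$E_{S}(e_{i})=\eta1$.

The decoder measures $e_{1},e_{2},\dots$ in turn. Set $w_{1}:=1$ and
$w_{i+1}:=(1-e_{i})w_{i}$, and define
\[
\mathcal{D}_{0}(x):=\sum_{i=1}^{N}w_{i}^{\ast}\theta_{i}(x)w_{i}
+\tau(x)w_{N+1}^{\ast}w_{N+1}.
\]
This map is completely positive. It is unital, because $w_{i}^{\ast}e_{i}
w_{i}=w_{i}^{\ast}w_{i}-w_{i+1}^{\ast}w_{i+1}$.

Given $S$ with $|S|\leq K$, let $i$ be the first index with $S\subset U_{i}$.
Take a Stinespring dilation $\pi\circ E_{S}=V^{\ast}\varsigma(\cdot)V$. For
$k<i$ we have $\|\varsigma(e_{k})V\|=\sqrt{\eta}$, so by induction
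$\|\varsigma(w_{i})V-V\|\leq N\sqrt{\eta}$. Since $V^{\ast}\varsigma(\theta
_{i}(x))V=x$, the map
\[
\Psi_{1}(x):=V^{\ast}\varsigma(w_{i}^{\ast}\theta_{i}(x)w_{i})V
\]
satisfies $\|\Psi_{1}-\id\|_{\cb}\leq2N\sqrt{\eta}$. The difference $\pi\circ
E_{S}\circ\mathcal{D}_{0}-\Psi_{1}$ is completely positive, so its completely
bounded norm is $\|1-\Psi_{1}(1)\|\leq2N\sqrt{\eta}$.
\end{proof}

To use two copies, let $\Delta:L(\Gamma)\rightarrow L(\Gamma)\otimes
L(\Gamma)$ be the $\ast$-homomorphism with $\Delta(\lambda(g))=\lambda
(g)\otimes\lambda(g)$. Set $\mathcal{D}:=\Delta\circ\mathcal{D}_{0}$ and
\[
\mathcal{E}(\lambda(g)\otimes\lambda(h)):=
\begin{cases}
\pi(\lambda(g)) & \text{if }g=h,\\
0 & \text{otherwise.}
\end{cases}
\]
The map $\mathcal{E}$ is u.c.p., being the conditional expectation onto the
algebra of the diagonal subgroup followed by a representation. It satisfies
$\mathcal{E}(x\otimes1)=\mathcal{E}(1\otimes x)=\tau(x)1$, and
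\[
\mathcal{E}\circ(E_{S}\otimes E_{S^{\prime}})\circ\Delta=\pi\circ E_{S\cup
S^{\prime}}.
\]
Now $\Pi^{k}\otimes\Pi^{k^{\prime}}$ is a convex combination of maps
$E_{S}\otimes E_{S^{\prime}}$ with $|S\cup S^{\prime}|\leq k+k^{\prime}$.
Proposition \ref{decode} therefore gives
\begin{equation}
\|\mathcal{E}\circ(\Pi^{k}\otimes\Pi^{k^{\prime}})\circ\mathcal{D}-\id\|_{\cb
}\leq\varepsilon/3\text{ \ for }k+k^{\prime}\leq K. \label{memory}
\end{equation}

\subsection{The filter}

Proposition \ref{decode} shows that a single copy of $\Pi$ has a memory as
well. Since the leakage is small, however, the states responsible for this can
be removed by discarding a projection of small trace. The encoded states have
tracial marginals and are hardly affected. Damping the input of a channel to
remove exceptional states is also used in \cite{SG}.

Transposition in the standard basis of $\ell^{2}(\Gamma)$ sends $\lambda(g)$
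to $\lambda(g^{-1})$. It preserves the order, the trace and each $L(H_{l})$,
so it maps majorants to majorants. By averaging, there is a majorant $b=b^{T}$
with $\tau(b)\leq s^{2}$. Let $p$ be its spectral projection for $[0,s]$, and
set $q:=1-p$. Then $\tau(q)\leq s$, and $c:=\tau(q)/\tau(p)\leq2s<1$. Define
\[
\Xi(x):=(1-c)pxp+\frac{\tau(xp)q+\tau(xq)p}{\tau(p)}\qquad\text{and}\qquad
\Phi:=\Xi\circ\Pi\circ\Xi.
\]
The maps $\Xi$ and $\Pi$ are u.c.p., symmetric with respect to $\tau$, and
commute with transposition. The same is then true of $\Phi$.

\begin{proposition}
\label{filter}We have $\|\Phi-\tau\|\leq\varepsilon$, and
\[
\|\mathcal{E}\circ(\Phi^{k}\otimes\Phi^{k^{\prime}})\circ\mathcal{D}
-\id\|_{\cb}\leq2\varepsilon/3\text{ \ for }k+k^{\prime}\leq K.
\]
\end{proposition}

\begin{proof}
Let $x$ be a self-adjoint contraction, and set
\[
z:=\Pi(\Xi(x))-\tau(x)1=\frac{1}{j}\sum_{l}E_{\{l\}}(\Xi(x))^{\circ}.
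\]
Then $\pm z\leq b$, so $\|pzp\|\leq s$. As $\tau(z)=0$, we also have
$|\tau(zq)|=|\tau(zp)|\leq s\tau(p)$. Therefore $\|\Phi(x)-\tau(x)1\|=\|\Xi
(z)\|\leq2s$. Splitting a general contraction into real and imaginary parts
gives $\|\Phi-\tau\|\leq4s\leq\varepsilon$.

Let $\mathcal{C}$ be the set of u.c.p. maps $\Psi:L(\Gamma)\otimes
L(\Gamma)\rightarrow M_{m}$ with $\Psi(x\otimes1)=\Psi(1\otimes x)=\tau(x)1$
for all $x$. It contains $\mathcal{E}$, and is closed under composition with
$\Xi$ or $\Pi$ acting on either tensor factor. We claim that
\begin{equation}
\|\Psi\circ(\Xi\otimes\id)-\Psi\|_{\cb}\leq6\sqrt{s} \label{gentle}
\end{equation}
for $\Psi\in\mathcal{C}$. In a Stinespring dilation $\Psi=V^{\ast}
\varsigma(\cdot)V$ we have $\|\varsigma(q\otimes1)V\|^{2}=\tau(q)\leq s$. So
compression by $p\otimes1$ changes $\Psi$ by at most $2\sqrt{s}$ in completely
bounded norm. The factor $1-c$ contributes at most $2s$. The second term of
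$\Xi$ is completely positive and maps $1$ to $q+cp$, so it contributes
$\tau(q+cp)\leq2s$. This proves Eq. (\ref{gentle}), and the same bound holds
for $\id\otimes\Xi$.

We obtain $\Pi^{k}\otimes\Pi^{k^{\prime}}$ from $\Phi^{k}\otimes
\Phi^{k^{\prime}}$ by deleting $2(k+k^{\prime})$ occurrences of $\Xi$. Deleting
them one at a time, Eq. (\ref{gentle}) gives
\[
\|\mathcal{E}\circ(\Phi^{k}\otimes\Phi^{k^{\prime}})-\mathcal{E}\circ(\Pi
^{k}\otimes\Pi^{k^{\prime}})\|_{\cb}\leq12K\sqrt{s}\leq\varepsilon/3.
\]
Together with Eq. (\ref{memory}) this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d:=|\Gamma|$, and let $E_{\Gamma}$ be the trace preserving conditional
expectation from $M_{d}=B(\ell^{2}(\Gamma))$ onto $L(\Gamma)$. It commutes
with transposition. Replace $\Phi$ by $\Phi\circ E_{\Gamma}$, and
$\mathcal{E}$ by $\mathcal{E}\circ(E_{\Gamma}\otimes E_{\Gamma})$. All the
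properties above persist, so we have (a) and (c). For (b), write
\[
\alpha_{t}\otimes\alpha_{t}=\sum_{k,k^{\prime}\geq0}e^{-2t}\frac
{t^{k+k^{\prime}}}{k!\,k^{\prime}!}\,\Phi^{k}\otimes\Phi^{k^{\prime}}.
\]
The weights form a probability distribution in which $k+k^{\prime}$ has mean
$2t$. For $t\leq T$, the terms with $k+k^{\prime}>K$ thus have total weight at
most $2T/K\leq\varepsilon/6$. By Proposition \ref{filter} the norm in (b) is
at most $2\varepsilon/3+2\cdot\varepsilon/6=\varepsilon$.
\end{proof}

\begin{remark}
Proposition \ref{filter} is the discrete time version of the theorem. Already
for $k=k^{\prime}=1$ it gives a channel, arbitrarily close to the completely
depolarizing channel on every input, whose tensor square transmits $\log_{2}m$
qubits almost perfectly.
\end{remark}

\section{A characterization of type I summands}\label{secGen}

In this section we determine on which von Neumann algebras uniform ergodicity
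passes to tensor squares. We begin with the hyperfinite II$_{1}$ factor
$\mathcal{R}$.

\begin{proposition}
\label{hyperfinite}For $0<\varepsilon<1$ there is a normal u.c.p. map $\Phi$
on $\mathcal{R}$, symmetric with respect to $\tau$ and with $\|\Phi-\tau
\|\leq\varepsilon$, such that $\alpha_{t}=e^{t(\Phi-\id)}$ satisfies
\[
\|\alpha_{t}\otimes\alpha_{t}-\tau\otimes\tau\|=2\text{ \ for all }t\geq0.
\]
\end{proposition}

\begin{proof}
Recursively choose $\Phi_{n}$ on $M_{d_{n}}$, $n\geq1$, from Theorem
\ref{main}, with $T=m=n+2$ and with error
\[
\varepsilon_{n}:=\frac{2^{-n-2}\varepsilon}{d_{1}\cdots d_{n-1}}.
\]
The product $\Phi:=\bigotimes_{n}\Phi_{n}$ is a normal symmetric u.c.p. map on
$\mathcal{R}=\bigotimes_{n}(M_{d_{n}},\tau)$. On the first $k$ factors,
\[
\Phi-\tau=\sum_{n=1}^{k}\Phi_{1}\otimes\cdots\otimes\Phi_{n-1}\otimes(\Phi
_{n}-\tau)\otimes\tau\otimes\cdots\otimes\tau,
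\]
and the $n$th term has norm at most $d_{1}\cdots d_{n-1}\varepsilon_{n}$. By
Kaplansky's density theorem, $\|\Phi-\tau\|\leq\varepsilon$.

On the $n$th factor, $\alpha_{t}$ restricts to $e^{t(\Phi_{n}-\id)}$. So
Corollary \ref{cor} gives $\|\alpha_{t}\otimes\alpha_{t}-\tau\otimes\tau
\|\geq2(1-\varepsilon_{n}-1/(n+2))$ for all $n\geq t$. Let $n\rightarrow
\infty$.
\end{proof}

In the other direction, any type I summand rules this behaviour out.

\begin{proposition}
\label{typeI}If $A$ has a nonzero direct summand of type I, then every
uniformly ergodic system $(A,\alpha,\mu)$ is completely uniformly ergodic.
\end{proposition}

\begin{proof}
Let $z\neq0$ be a central projection with $zA$ of type I. It is a sum of
orthogonal abelian projections. Since $\mu$ is faithful and normal, there is a
sum $p$ of finitely many of them, say $r$, with
\[
2\mu(z-p)^{1/2}+\mu(1-z)<1.
\]
By uniform ergodicity we can fix $t$ such that
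\[
c:=2\|\alpha_{t}(z-p)\|^{1/2}+\|\alpha_{t}(1-z)\|<1.
\]
For $y\in A$ we have $y=pyp+(z-p)yz+py(z-p)+(1-z)y$. A Stinespring dilation of
$\alpha_{t}$ then shows that $y\mapsto\alpha_{t}(y-pyp)$ has completely
bounded norm at most $c$.

The irreducible representations of $pAp$ have dimension at most $r$, so
$\|u\|_{\cb}\leq r\|u\|$ for maps $u$ into $pAp$. Applying these two bounds to
$\alpha_{s+t}-\mu=\alpha_{t}\circ(\alpha_{s}-\mu)$, we find
\[
\|\alpha_{s+t}-\mu\|_{\cb}\leq r\|\alpha_{s}-\mu\|+c\|\alpha_{s}-\mu\|_{\cb}.
\]
Hence $\limsup_{s\rightarrow\infty}\|\alpha_{s}-\mu\|_{\cb}$, which is at most
$2$, is bounded by $c$ times itself and must be zero.
\end{proof}

\begin{theorem}
\label{dichotomy}For a nonzero $\sigma$-finite von Neumann algebra $A$ the
following are equivalent:

(a) $A$ has a nonzero direct summand of type I.

(b) Every uniformly ergodic system on $A$ is completely uniformly ergodic.

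(c) The tensor square of every uniformly ergodic system on $A$ is uniformly
ergodic.

If these conditions fail, then for every $0<\varepsilon<1$ there is a norm
continuous symmetric system $(A,\alpha,\mu)$ such that, for all $t\geq0$,
\[
\|\alpha_{t}-\mu\|\leq2e^{-(1-\varepsilon)t}\qquad\text{and}\qquad\|\alpha
_{t}\otimes\alpha_{t}-\mu\otimes\mu\|=2.
\]
\end{theorem}

\begin{proof}
Proposition \ref{typeI} shows that (a) implies (b), and Eq. (\ref{square})
that (b) implies (c).

Assume that (a) fails. By a theorem of Haagerup and St{\o}rmer \cite[Theorem
11.1]{HS}, a $\sigma$-finite von Neumann algebra with no type I summand has a
faithful normal state $\mu$ whose centralizer is of type II$_{1}$. The
centralizer contains a unital copy of $\mathcal{R}$, on which $\mu$ is the
trace. As the modular group fixes $\mathcal{R}$, there is a normal
$\mu$-preserving conditional expectation $E:A\rightarrow\mathcal{R}$
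\cite{Tak}. With $\Phi$ as in Proposition \ref{hyperfinite}, set $\alpha
_{t}:=e^{t(\Phi\circ E-\id)}$. This system is symmetric, and $\|\Phi\circ
E-\mu\|\leq\varepsilon$, so Eq. (\ref{decay}) applies. Its restriction to
$\mathcal{R}$ is the system of Proposition \ref{hyperfinite}, which gives the
statement about the tensor square. In particular (c) fails.
\end{proof}

Thus, among $\sigma$-finite factors, uniform ergodicity passes to tensor
squares precisely for those of type I.

\section{Further work}

The proof of Theorem \ref{main} gives no explicit bound on $d$, since we have
not estimated how long the fillings must be. The largest possible value of
$t_{\mix}(\mathbf{A}\otimes\mathbf{A})/t_{\mix}(\mathbf{A})$ for symmetric
systems on $M_{d}$ is unbounded in $d$ and at most of order $\log d$. Its rate
of growth remains open. A construction that avoids Dehn filling might give a
useful lower bound.

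The generators obtained here are bounded, but have no spatial structure. It
would be of physical interest to know if a similar separation occurs for
generators that are sums of local terms.

Lastly, Theorem \ref{main}(a) concerns the trace norm distance of states. We
do not know if the separation persists under the stronger requirement that,
after a time of order one, every state is dominated by a fixed multiple of the
steady state.

\end{document}
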